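\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\ket}[1]{\ensuremath{\left|{#1}\right\rangle}}
\newcommand{\bra}[1]{\ensuremath{\left\langle{#1}\right|}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Entanglement redistribution across an arbitrary bipartition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Decoherence spreads entanglement over many pairs of qubits, and monogamy inequalities limit how much these pairs can hold. The known inequalities for the squared concurrence need a single qubit on one side of the cut, a rank condition, or a constant that grows with the size of the system. We prove that, for every mixed state of any number of qubits and every bipartition, the squared concurrences of all pairs crossing the cut add up to at most $8/\pi$ times the squashed entanglement of the cut, measured in nats. The exponent is optimal, and the constant is optimal within a factor $4/\pi$. We also find the exact squashed entanglement of the two-qubit marginals of W states, and hence that of the amplitude damping channel. These results extend the description of sudden death and sudden birth in terms of residual entanglement to arbitrary initial states and to multiqubit environments at any temperature.
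\end{abstract}

\maketitle

\textit{Introduction:} In 2000, Coffman, Kundu and Wootters turned the monogamy of entanglement into an inequality: what one qubit shares with each of two partners is drawn from what it shares with both together \cite{ckw}. Their inequality has become the usual way of keeping account of entanglement in open systems. When two entangled qubits decay, their entanglement can undergo sudden death \cite{yu} and later reappear between the environments through sudden birth \cite{lopez}. Bai, Ye and Wang described this process with a monogamy relation for two-qubit blocks \cite{bai}. Aguilar \textit{et al.} observed it with photons and decomposed the residual entanglement, the part not found in pairs, into multipartite contributions \cite{aguilar}. Their analysis requires each qubit and its environment to form an effective two-level system, and they pointed out that no monogamy relation was available for a general bipartition. Thermal environments and registers of several qubits are therefore outside its scope.

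Here we remove these restrictions. We prove a monogamy inequality for the squared concurrence that holds for every bipartition of every multiqubit state, with a constant independent of the number of qubits. It gives a residual entanglement for any local decoherence process. We then decompose this residual entanglement, and evaluate each term exactly for the ideal state of Ref.~\cite{aguilar} in the interval between sudden death and sudden birth. The work is entirely theoretical.

\textit{Monogamy inequalities and squashed entanglement:} Let $A$ and $B$ be disjoint sets of qubits in an arbitrary state, and let $C_{ij}$ be the concurrence \cite{wootters} of qubits $i$ and $j$. The quantity to be bounded is the total tangle across the cut,
\begin{equation}
\mathcal{T}=\sum_{i\in A}\sum_{j\in B}C_{ij}^{2}.
\end{equation}
It is at most the tangle between $A$ and $B$ when $A$ is one qubit \cite{ckw,ov}, or two qubits with a rank-two density matrix \cite{bai}. This fails in general, since $k$ Bell pairs have $\mathcal{T}=k$, while the tangle $2(1-\tr\rho_A^2)$ is always below 2.

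Two results for arbitrary cuts have recently been obtained by Dong and co-workers. The first is \cite{dongC}
\begin{equation}
\mathcal{T}\leq \frac{|A|}{1-2^{-|A|}}\,(1-\tr\rho_A^{2}),
\label{dong1}
\end{equation}
for $|A|\leq|B|$. The second \cite{dongE} relates the entanglements of formation $\epsilon_{ij}$ of the pairs and $\epsilon$ of the cut, both in ebits. For $\gamma\geq2$,
\begin{equation}
\sum_{i\in A}\sum_{j\in B}\epsilon_{ij}^{\gamma}\leq\lfloor\epsilon\rfloor+(\epsilon-\lfloor\epsilon\rfloor)^{\gamma}.
\label{dong2}
\end{equation}
Both are saturated by Bell pairs, but they lose their force when the entanglement is spread thinly, as it is in a large environment. The W state of $2n$ qubits, cut in half, has one ebit, $C_{ij}=1/n$ and $\mathcal{T}=1$. Given these concurrences, Eqs.~(\ref{dong1}) and (\ref{dong2}) certify an amount of entanglement that tends to zero as $n$ grows.

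We use instead the squashed entanglement \cite{cw},
\begin{equation}
\Esq(A|B)=\tfrac12\inf I(A\!:\!B|X),
\end{equation}
where $I(A\!:\!B|X)=S_{AX}+S_{BX}-S_{X}-S_{ABX}$ and the infimum runs over all extensions of $\rho_{AB}$ to a finite-dimensional system $X$. Entropies, including the binary entropy $h$, are in nats from now on. This measure is convex, does not increase under local operations, and equals $S_A$ for pure states. It is at most the entanglement cost, which is at most the entanglement of formation $E_F$ \cite{cw}. It is also monogamous in all dimensions \cite{kw}, $\Esq(A|BB')\geq\Esq(A|B)+\Esq(A|B')$, so that \cite{cornelio}
\begin{equation}
\Esq(A|B)\geq\sum_{i\in A}\sum_{j\in B}\Esq(i|j).
\label{sqmono}
\end{equation}

The difficulty is to relate the terms on the right to the concurrence. The norm bounds of Refs.~\cite{bcy,lw} are quadratic in the distance to the separable states. For the marginals of a large W state this distance is $O(C^2)$, so they give only $C^4$. (Reference \cite{lw} also has a stronger bound, expressed as an optimized relative entropy.) We shall prove that every two-qubit state satisfies
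\begin{equation}
\Esq(\rho)\geq\frac{\pi}{8}\,C(\rho)^{2}.
\label{pair}
\end{equation}
Together with Eq.~(\ref{sqmono}), this gives our main result:
\begin{equation}
\boxed{\;\sum_{i\in A}\sum_{j\in B}C_{ij}^{2}\leq\frac{8}{\pi}\,\Esq(A|B)\;}
\label{main}
\end{equation}
for every state and every bipartition. The same bound follows for the entanglement cost and for $E_F$. Thus each ebit supports at most $8\ln2/\pi\simeq1.77$ units of tangle, however it is spread.

For the W state above, Eq.~(\ref{main}) certifies more than $0.56$ ebit for all $n$. This state also shows that the exponent 2 cannot be lowered, because $\sum C_{ij}^{\gamma}=n^{2-\gamma}$. The constant $\pi/8$ in Eq.~(\ref{pair}) cannot be raised above $1/2$, as Eq.~(\ref{exact}) below will show. Moreover, Wootters' formula gives $\epsilon_{ij}=O[C_{ij}^2\ln(2/C_{ij})]$. Hence Eq.~(\ref{main}) bounds $\sum\epsilon_{ij}^{\gamma}$ by a size-independent multiple of $\Esq(A|B)$ for every $\gamma>1$, whereas Eq.~(\ref{dong2}) needs $\gamma\geq2$. At $\gamma=1$ the sum diverges for the W state, so this range is the largest possible. For strongly entangled pairs, Eq.~(\ref{dong2}) remains the better bound on $E_F$.

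\textit{Interpolation setup:} Our tool is a lower bound on $I(a\!:\!b|X)$ that does not depend on $X$. The idea of differentiating an analytic family at one edge of a strip, and controlling the other edge by a partial transpose, is due to Lami \cite{lami}, who applied it to entanglement distillation. Complex interpolation had been applied to the conditional mutual information in Refs.~\cite{wilde,sbt}. We derive the form that we need; the new ingredients are the two families constructed afterwards.

Let $\rho$ be a state of two qubits $a$ and $b$. We write $\Gamma$ for transposition on $b$, $\|\cdot\|$ for the operator norm, and $\ln^{+}=\max\{0,\ln\}$. Let $T(z)$ be an operator on $ab$ that is continuous on the strip $0\leq\re z\leq1$, analytic in its interior and near $z=0$, and of at most exponential growth. Suppose that $T(0)\rho=\rho T(0)=\rho$, and that $\|T(it)\|\leq1$ for small real $t$. Then
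\begin{equation}
\Esq(\rho)\geq\re\tr[\rho\,T'(0)]-L_0-L_1,
\label{tool}
\end{equation}
where
\begin{align}
L_0&=\frac{\pi}{4}\int_{-\infty}^{\infty}\frac{\ln^{+}\|T(it)\|}{\sinh^{2}(\pi t/2)}\,dt,\\
L_1&=\frac{\pi}{4}\int_{-\infty}^{\infty}\frac{\ln^{+}\|T(1+it)^{\Gamma}\|}{\cosh^{2}(\pi t/2)}\,dt.
\end{align}

To prove this, take any extension $\omega$ of $\rho$ to $abX$ and define
\begin{equation}
f(z)=\tr\!\left[\omega^{1-z/2}\,\omega_{bX}^{z/2}\,\omega_{X}^{-z/2}\,T(z)\,\omega_{aX}^{z/2}\right],
\end{equation}
with all powers taken on the supports. The support projectors of the marginals act as the identity on $\omega$ from either side, and so does $T(0)$. Therefore $f(0)=1$ and
\begin{equation}
f'(0)=\tr[\rho\,T'(0)]-\tfrac12 I(a\!:\!b|X).
\label{deriv}
\end{equation}
On the left edge, imaginary powers are contractions, so $|f(it)|\leq\|T(it)\|$.

On the right edge, $z=1+it$, put $V=\omega_{bX}^{z/2}\omega_X^{-z/2}$ and $Y=\omega_{aX}^{z/2}$. The Cauchy--Schwarz inequality gives $|f(z)|\leq\|VT(\mathbb{I}_b\otimes Y)\|_2$, in the Hilbert--Schmidt norm. Expand $V$ and $T$ in blocks $V_{jk}$ and $T_{kl}$ with respect to a basis of $b$. These blocks commute, because they act on $X$ and on $a$, respectively. Since $T_{kl}$ is the $(l,k)$ block of $T^{\Gamma}$,
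\begin{align}
|f(z)|^2&\leq\sum_{j,l}\Big\|\sum_k T_{kl}V_{jk}Y\Big\|_2^2\notag\\
&\leq\|T^{\Gamma}\|^2\sum_{j,k}\|V_{jk}Y\|_2^2=\|T^{\Gamma}\|^2 .
\end{align}
The last step holds because $\sum_{jk}V_{jk}^{\dagger}V_{jk}=\tr_b V^{\dagger}V$ is the support projector of $\omega_X$, and $YY^{\dagger}=\omega_{aX}$.

For $0<\theta<1$, Hirschman's form of the three-lines theorem \cite{hirschman} states that
\begin{multline}
\ln|f(\theta)|\leq\frac{\sin\pi\theta}{2}\int_{-\infty}^{\infty}\bigg[\frac{\ln|f(it)|}{\cosh\pi t-\cos\pi\theta}\\
+\frac{\ln|f(1+it)|}{\cosh\pi t+\cos\pi\theta}\bigg]dt .
\end{multline}
We insert the two edge bounds, replace $\ln$ by $\ln^{+}$, divide by $\theta$, and let $\theta\to0$. Dominated convergence applies, since $\ln^{+}\|T(it)\|$ vanishes near $t=0$ and both numerators grow at most linearly. The result is $\re f'(0)\leq L_0+L_1$. With Eq.~(\ref{deriv}), this proves Eq.~(\ref{tool}).

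\textit{Squashed entanglement versus concurrence:} We now prove Eq.~(\ref{pair}). We may assume that $C=C(\rho)>0$. We may also assume that $\rho$ has full rank, because mixing with white noise does not increase the convex function $\Esq$, and $C$ is continuous.

We first recall how to write $C$ as the value of a witness \cite{vdd01,vdd02}. A full-rank state has the form $G\rho_0G^{\dagger}$, where $G=G_a\otimes G_b$, $\det G_a=\det G_b=1$, and $\rho_0$ is an unnormalized Bell-diagonal state with the same concurrence \cite{vdd01}. Placing its largest weight on $\ket{01}+\ket{10}$, we have $C=-\tr[\rho_0(\ket{\phi}\!\bra{\phi})^{\Gamma}]$ with $\ket{\phi}=\ket{00}-\ket{11}$. The same formula then holds for $\rho$, with $\ket{\phi}$ replaced by its image under $(G_a^{\dagger})^{-1}\otimes(G_b^{T})^{-1}$. In suitable local bases this image is $\mu^{1/2}\ket{00}-\mu^{-1/2}\ket{11}$ for some $\mu>0$. Hence
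\begin{equation}
C=2\,\re\rho_{01,10}-\mu\,\rho_{00,00}-\mu^{-1}\rho_{11,11}.
\label{witness}
\end{equation}
The parameter $\mu$ can be arbitrarily large or small, so our estimates must be uniform in it.

Define the functions
\begin{align}
s&=C\sin\frac{\pi z}{4},& c&=\sqrt{1+s^2},\notag\\
m&=\frac{1}{1+\tan(\pi z/4)},& q_\mu&=1-\frac{\mu s}{1+\mu ms}.
\end{align}
Inside the strip $\re s>0$, so the principal branch of $c$ is analytic there, and it extends continuously to the edges. On the whole strip $|\tan(\pi z/4)|\leq1$, so $\re m\geq1/2$. For $z\neq0$ we can write
\begin{equation}
q_\mu=1-\frac{1}{Z_\mu},\qquad Z_\mu=\frac{1}{\mu s}+m,\qquad \re Z_\mu\geq\frac12 .
\end{equation}
It follows that $q_\mu$ has no poles and that
\begin{equation}
1-|q_\mu|^2=\frac{2\,\re Z_\mu-1}{|Z_\mu|^2}\geq0 .
\label{qbound}
\end{equation}
In the basis $\ket{00},\ket{01},\ket{10},\ket{11}$ we choose
\begin{equation}
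T(z)=\begin{pmatrix}q_\mu&0&0&0\\0&c&s&0\\0&s&c&0\\0&0&0&q_{1/\mu}\end{pmatrix}.
\end{equation}
Then $T(0)=\mathbb{I}$, $s'(0)=\pi C/4$, $c'(0)=0$ and $q_\mu'(0)=-\mu s'(0)$. By Eq.~(\ref{witness}),
\begin{equation}
\tr[\rho\,T'(0)]=\frac{\pi}{4}\,C^2 .
\label{gain}
\end{equation}

On the left edge $s=iy$, with $y=C\sinh(\pi t/4)$. The eigenvalues $c\pm s$ of the central block have unit modulus for $|y|\leq1$. For $|y|>1$ the larger modulus is $|y|+\sqrt{y^2-1}$. Thus $\ln^{+}\|T(it)\|$ vanishes in the first case and equals $\operatorname{arcosh}|y|$ in the second. Changing the variable to $y$, and then integrating by parts, we find
\begin{align}
L_0&=\frac{C^4}{2}\int_1^{\infty}\frac{\operatorname{arcosh}y\;dy}{y^2(y^2+C^2)^{3/2}}\leq\frac{C^4}{2}\int_1^{\infty}\frac{\operatorname{arcosh}y}{y^5}\,dy\notag\\
&=\frac{C^4}{8}\int_1^{\infty}\frac{dy}{y^4\sqrt{y^2-1}}=\frac{C^4}{12}.
\label{L0}
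\end{align}

On the right edge $\bar s=C\cos(\pi z/4)$. With $x=|s|^2$ and $r=s+\bar s$, this gives
\begin{equation}
x=\frac{C^2}{2}\cosh\frac{\pi t}{2},\qquad r^2=C^2+2x,\qquad m=\frac{\bar s}{r}.
\end{equation}
The matrix $T^{\Gamma}$ consists of two diagonal entries $c$, with $|c|^2\leq1+x$, and the block
\begin{equation}
N=\begin{pmatrix}q_\mu&s\\ s&q_{1/\mu}\end{pmatrix}.
\end{equation}
Consider the Hermitian matrix $(1+x)\mathbb{I}-NN^{\dagger}$. By Eq.~(\ref{qbound}) and $\re m=1/2$, its diagonal entries are
\begin{equation}
\frac{r}{\mu x|Z_\mu|^2}\quad\text{and}\quad\frac{\mu r}{x|Z_{1/\mu}|^2}.
\end{equation}
Its off-diagonal entry is, up to a sign,
\begin{align}
q_\mu\bar s+s\,\bar q_{1/\mu}&=r\,\frac{(Z_\mu-m)(\bar Z_{1/\mu}-\bar m)-|m|^2}{Z_\mu\bar Z_{1/\mu}}\notag\\
&=\frac{r\,(1-x^2/r^2)}{x\,Z_\mu\bar Z_{1/\mu}} .
\end{align}
The determinant is therefore nonnegative exactly when $x^2\leq2r^2$, whatever the value of $\mu$. Since $r^2\geq2x$, we conclude that $\|N\|^2\leq1+x$ for $x\leq4$. For $x>4$ we use the simpler bound $\|N\|^2\leq(1+|s|)^2\leq2(1+x)$. Together these give
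\begin{equation}
\ln^{+}\|T(1+it)^{\Gamma}\|\leq\tfrac12[x-d(x)],
\end{equation}
where $d(x)=x-\ln(1+x)$ for $x\leq4$, and $d(x)=x-\ln(2+2x)$ for $x>4$. Note that $d\geq0$.

The term $x/2$ contributes to $L_1$ the amount
\begin{equation}
\frac{\pi C^2}{16}\int_{-\infty}^{\infty}\frac{dt}{\cosh(\pi t/2)}=\frac{\pi}{8}\,C^2 .
\end{equation}
In the other term we change the variable to $x$ and use $C\leq1$:
\begin{align}
\frac{\pi}{8}C^2-L_1&\geq\frac{C^4}{8}\int_{C^2/2}^{\infty}\frac{d(x)\,dx}{x^2\sqrt{x^2-C^4/4}}\notag\\
&\geq\frac{C^4}{8}\int_{1/2}^{\infty}\frac{d(x)}{x^3}\,dx\notag\\
&=\frac{C^4}{8}\left(1+\frac{63}{32}\ln2-\frac32\ln3\right).
\label{L1}
\end{align}
The bracket is $0.716\ldots>2/3$, so this saving exceeds the cost $C^4/12$ of Eq.~(\ref{L0}). Hence $L_0+L_1\leq\pi C^2/8$. Inserting this and Eq.~(\ref{gain}) in Eq.~(\ref{tool}) proves Eq.~(\ref{pair}), and with it Eq.~(\ref{main}).

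\textit{Distribution of entanglement:} Consider two systems S$_1$ and S$_2$ with local environments E$_1$ and E$_2$, each of the four containing any number of qubits. The initial state is $\rho_{\text{S}_1\text{S}_2}\otimes\tau_{\text{E}_1}\otimes\tau_{\text{E}_2}$, with arbitrary mixed factors, and the evolution is any product of unitaries on $A=\text{S}_1\text{E}_1$ and $B=\text{S}_2\text{E}_2$. Neither attaching the environments nor evolving them changes the squashed entanglement across this cut. At all times, therefore, $\Esq(A|B)$ equals the initial value $\mathcal{E}_0$ of $\Esq(\text{S}_1|\text{S}_2)$.

We define the residual entanglement as
\begin{equation}
\mathcal{R}=\mathcal{E}_0-\sum_{i\in A}\sum_{j\in B}\Esq(i|j).
\end{equation}
It is nonnegative by Eq.~(\ref{sqmono}), with no condition on ranks or purity. The concurrences bound it from both sides,
\begin{equation}
\mathcal{E}_0-\sum_{i,j}E_F(\rho_{ij})\leq\mathcal{R}\leq\mathcal{E}_0-\frac{\pi}{8}\,\mathcal{T}.
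\end{equation}
In particular, $\mathcal{R}=\mathcal{E}_0$ exactly when all concurrences across the cut vanish. The conclusion of Refs.~\cite{bai,aguilar}, that the whole initial entanglement is residual when no such pair is entangled, thus holds for every process of this kind.

There is also a general link between decay and birth. Apply monogamy to the four blocks S$_1$, E$_1$, S$_2$, E$_2$, and then Eq.~(\ref{main}) to the three pairs of blocks that involve an environment. This yields
\begin{equation}
{\sum_{i,j}}'\,C_{ij}^2(t)\leq\frac{8}{\pi}\left[\mathcal{E}_0-\Esq(\text{S}_1|\text{S}_2)(t)\right],
\label{birth}
\end{equation}
where the sum covers the pairs across the cut with at least one environmental qubit. The tangle born in these pairs is limited by the entanglement that the systems have lost, independently of the size, temperature and memory of the environments.

\textit{Further decomposition of the residual entanglement:} Applying monogamy to one side at a time splits $\mathcal{R}$ into nonnegative parts, $\mathcal{R}=\mathcal{R}_0+\sum_{i\in A}\mathcal{R}_i$, with
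\begin{align}
\mathcal{R}_0&=\Esq(A|B)-\sum_{i\in A}\Esq(i|B),\\
\mathcal{R}_i&=\Esq(i|B)-\sum_{j\in B}\Esq(i|j).
\end{align}
Here $\mathcal{R}_i$ is entanglement that qubit $i$ shares only collectively with $B$, and $\mathcal{R}_0$ is entanglement that no single qubit of $A$ carries.

To evaluate these terms under amplitude damping, we need the two-qubit marginals of W states,
\begin{equation}
\begin{split}
\rho_W&=(1-p_a-p_b)\ket{00}\!\bra{00}+\ket{w}\!\bra{w},\\
\ket{w}&=\sqrt{p_a}\ket{10}+\sqrt{p_b}\ket{01}.
\end{split}
\end{equation}
We shall show that
\begin{equation}
\Esq(\rho_W)=h\Big(\frac{1+p_a-p_b}{2}\Big)-h\Big(\frac{1+p_a+p_b}{2}\Big).
\label{exact}
\end{equation}
Put $\xi=(1-p_a-p_b)/2$, $v=1-\xi$, $u_a=\xi+p_a$ and $u_b=\xi+p_b$. Then
\begin{equation}
u_a+u_b=1,\qquad u_au_b=\xi v+p_ap_b,
\label{ident}
\end{equation}
and the claim reads $\Esq=h(u_a)-h(\xi)$. We assume $\xi,p_a,p_b>0$, since otherwise $\rho_W$ is pure or a product state and the claim is immediate.

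The upper bound comes from the known balanced extension \cite{plob}. Take the four-qubit W state with weights $p_a,p_b,\xi,\xi$, and let $X$ be its third qubit. Then $I(a\!:\!b|X)=2h(u_a)-2h(\xi)$.

For the lower bound, let $T(z)$ act on $\ket{00}$ and $\ket{11}$ as multiplication by
\begin{equation}
g_0=\Big(\frac{\xi v}{u_au_b}\Big)^{z/2}\quad\text{and}\quad g_1=-\frac{\xi}{v}\Big(\frac{v^3}{\xi u_au_b}\Big)^{z/2},
\end{equation}
and on the span of $\ket{10}$ and $\ket{01}$ as $DMD$, where
\begin{equation}
M=\frac{\xi\,\mathbb{I}+\ket{w}\!\bra{w}}{v},\quad D=\begin{pmatrix}(v/u_a)^{z/2}&0\\0&(v/u_b)^{z/2}\end{pmatrix}.
\end{equation}
The eigenvalues of $M$ are 1, on $\ket{w}$, and $\xi/v\leq1$. Therefore $T(0)\rho_W=\rho_WT(0)=\rho_W$. On the left edge $D$ is unitary and $|g_0|,|g_1|\leq1$, so $L_0=0$.

On the right edge, the diagonal entries $(v/u_a)^{z-1}$ and $(v/u_b)^{z-1}$ of $DMD$ have unit modulus. Its two off-diagonal entries equal $g=(\sqrt{p_ap_b}/v)\,[v^2/(u_au_b)]^{z/2}$, and
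\begin{equation}
|g_0|^2=|g_1|^2=\frac{\xi v}{u_au_b},\quad |g|^2=\frac{p_ap_b}{u_au_b},\quad\frac{g_0g_1}{g^2}<0 .
\end{equation}
By Eq.~(\ref{ident}), the block of $T^{\Gamma}$ with rows $(g_0,g)$ and $(g,g_1)$ is then unitary, so $L_1=0$ as well. Finally,
\begin{align}
\tr[\rho_WT'(0)]&=\xi\ln\frac{\xi v}{u_au_b}+p_a\ln\frac{v}{u_a}+p_b\ln\frac{v}{u_b}\notag\\
&=h(u_a)-h(\xi),
\end{align}
and Eq.~(\ref{tool}) completes the proof of Eq.~(\ref{exact}). For $p_a=p_b=C/2$ the concurrence is $C$ and $\Esq=C^2/2+O(C^4)$. This is the limit on the constant in Eq.~(\ref{pair}) announced above.

We now turn to the evolution realized in Ref.~\cite{aguilar}. The systems start in $\alpha\ket{00}+\beta\ket{11}$, with $\alpha,\beta>0$, and each excitation moves to a one-qubit environment with probability $p$. The block $B=\text{S}_2\text{E}_2$ is an effective qubit. After a flip of this qubit, the state of S$_1$ and $B$ is $\rho_W$ with $p_a=\alpha^2$ and $p_b=\beta^2(1-p)$. Consequently $\Esq(\text{S}_1|B)=e(p)$ and $\Esq(\text{E}_1|B)=e(1-p)$, where
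\begin{equation}
e(p)=h\big[\beta^2(1-p/2)\big]-h\big[\beta^2p/2\big].
\end{equation}
The maximum of $e(p)$ over $\beta$ is the balanced-squashing upper bound on the squashed entanglement of the amplitude damping channel \cite{plob,pirandola}. Since $e(p)$ is the exact value for an output of that channel, the bound is attained.

For every $p$ we obtain
\begin{equation}
\mathcal{R}_0=h(\beta^2)-e(p)-e(1-p).
\end{equation}
The function $e$ is strictly convex, because $h''(y)=-1/[y(1-y)]$ and its two arguments add up to $\beta^2<1$. As $e(0)=h(\beta^2)$ and $e(1)=0$, we have $\mathcal{R}_0>0$ for all $0<p<1$. The corresponding term of Ref.~\cite{aguilar}, the three-tangle of S$_1$, E$_1$ and $B$, vanishes identically and does not detect this contribution.

The four concurrences across the cut are \cite{lopez,bai}
\begin{equation}
C_{ij}=2\beta\eta\,\max\{0,\alpha-\beta\eta'\}.
\end{equation}
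Here $(\eta,\eta')=(1-p,p)$ for the two systems, $(\eta,\eta')=(p,1-p)$ for the two environments, and $\eta=\eta'=\sqrt{p(1-p)}$ for the two mixed pairs. All four vanish between sudden death and sudden birth, that is, for $\alpha/\beta\leq p\leq1-\alpha/\beta$. In this interval every term is known exactly:
\begin{equation}
\mathcal{R}=h(\beta^2),\quad\mathcal{R}_{\text{S}_1}=e(p),\quad\mathcal{R}_{\text{E}_1}=e(1-p).
\end{equation}
For the nominal value $\beta^2=6/7$ of the experiment and $p=1/2$, the initial $0.59$ ebit splits into $0.19$ ebit for each of $\mathcal{R}_{\text{S}_1}$ and $\mathcal{R}_{\text{E}_1}$, and $0.21$ ebit for $\mathcal{R}_0$.

\textit{Conclusions:} We proved that the total tangle across any bipartition of a multiqubit state is bounded by a fixed multiple of the squashed entanglement of that bipartition. The inequality has the same exponent as that of Coffman, Kundu and Wootters, and it stays informative when the entanglement is shared among arbitrarily many pairs. It allows the redistribution of entanglement to be followed for mixed states and large environments, and it limits sudden birth by the entanglement that the systems lose. For amplitude damping, we obtained the squashed entanglement and the decomposition of the residual entanglement in closed form. We have not determined the best constant in Eq.~(\ref{pair}), which lies between $\pi/8$ and $1/2$. With $E_F$ in place of $\Esq$ in Eq.~(\ref{main}), it remains open whether one ebit can ever support more than the one unit of tangle reached by Bell pairs and W states.

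\end{document}
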